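\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}[Theorem]{Construction}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A structure theorem for divisible codes over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

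\begin{abstract}
The recently proved cylinder conjecture describes the $p$-divisible sets of exactly $p^2$ points in $\AG(3,p)$. We prove a structure theorem for $p$-divisible sets of up to $cp^3$ points in any dimension, where $c>0$ is an absolute constant. Modulo $p$, such a set is a combination of lines, elliptic quadrics and Veronese surfaces, of total size at most a constant times that of the set, and a remainder concentrated on the planes in which the set is dense. If there is no such plane, there is no remainder. The range is optimal up to the value of $c$. As an application, we classify the four-dimensional two-weight codes of negative Latin square type in the same range.
\end{abstract}

\maketitle

\section{Introduction}

Ball's strong cylinder conjecture \cite{Ball} grew out of the study of directions in affine spaces. It was verified for $p\le7$ in \cite{DDMS,KM}, and proofs for all primes have now been given by Deng, Li and Zhang \cite{DLZ} and by Sziklai \cite{Sz}.

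\begin{Theorem}[\cite{DLZ,Sz}]\label{thm_cylinder}
For a prime $p$, a set of $p^2$ points of $\AG(3,p)$ that meets each plane in a multiple of $p$ points consists of $p$ parallel lines.
\end{Theorem}

Kurz and Mattheus \cite{KM} treated this statement as one case of a larger problem: to classify the projective linear codes whose weights are divisible by a power of the field size. Beyond length $p^2$ new $p$-divisible codes appear at once, starting with the ovoid code of length $p^2+1$. For these longer codes there are constructions, linear programming restrictions on the length, and enumerations over small fields, see \cite{Kurz,Ward}. Kiss, Mark\'o, Nagy and Somlai \cite{KMNS} showed that every $p$-divisible multiset in $\AG(3,p)$ is a linear combination of cylinders modulo $p$. That result does not control the number of terms, so it does not separate an ovoid from a union of lines. We know of no earlier structure theorem for general $p$ beyond length $p^2$.

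Here we prove one for all lengths up to $cp^3$ and all dimensions. Only two non-linear building blocks occur: the elliptic quadric and the Veronese surface. The precise statement needs some notation and is Theorem~\ref{thm_main} below. We do not compute $c$, so the result concerns large primes. We also do not classify the part of a set that lies in very rich planes. Thus our theorem neither uses nor contains Theorem~\ref{thm_cylinder}.

Several of our tools come from elsewhere. Linear relations among evaluations of polynomials are studied by Couvreur \cite{Cou}, and are combined with Hilbert functions in \cite{DLZ}. Our auxiliary polynomials follow the method of Stepanov as developed by St\"ohr and Voloch \cite{SV}, and the Frobenius tangency condition of Section~\ref{sec_surfaces} was used by Voloch \cite{Vol} to count points on surfaces. We also use interpolation in the manner of Chardin and Philippon \cite{CP}, and parameter counting for lines as in Guth and Katz \cite{GK}.

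\section{Preliminaries}

Throughout, $p$ is a prime and $k=\overline{\F}_p$. Varieties and forms are taken over $k$, and \emph{rational} means defined over $\F_p$. We regard $\PG(v-1,p)$ as the set of rational points of $\bP^{v-1}$ and fix a vector in $\F_p^v$ for each of them. The coordinatewise $p$-th power of $x$ is written $x^p$. We write $\chi_A$ for the characteristic function of the rational points of $A$, and $M(A)$ for the sum of a function $M$ over these points.

\begin{Definition}
An integer-valued function $M$ on $\PG(v-1,p)$ is \textbf{$p$-divisible} if $M(H)\equiv M(\PG(v-1,p))\pmod p$ for every rational hyperplane $H$. A set $\cS$ is $p$-divisible if $\chi_\cS$ is, that is, if all weights of the associated projective code are multiples of $p$.
\end{Definition}

Lines, planes and elliptic quadrics of solids are $p$-divisible. So are the following multisets, since a ternary quadratic form has $1$ modulo $p$ zeros in $\PG(2,p)$.

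\begin{Definition}
A \textbf{Veronese multiset} is the image of $\PG(2,p)$, counted with multiplicity, under a map given by rational quadratic forms that have no common zero over $k$.
\end{Definition}

Put $\eta=10^{-8}$. Our main result is the following.

\begin{Theorem}\label{thm_main}
There are absolute constants $c,C>0$ with the following property. Let $\cS$ be a $p$-divisible set of $n\le cp^3$ points in $\PG(v-1,p)$. Let $K$ be the number of planes containing at least $\eta p^2$ points of $\cS$, and let $W$ be their union. Then
\begin{equation}\label{eq_main}
2\chi_\cS\equiv 2\sum_i\chi_{Q_i}+\sum_j b_jV_j+\sum_L a_L\chi_L+R\pmod p,
\end{equation}
where
\begin{enumerate}[(a)]
\item the $Q_i$ are elliptic quadrics, the $V_j$ are Veronese multisets and $b_j\in\{1,2\}$. Each $Q_i$ and $V_j$ has at most $\eta p^2$ points outside $\cS$, and their number plus $K$ is at most $Cn/p^2$;
\item $L$ runs over the rational lines, and the integers $a_L$ satisfy $\sum|a_L|\le Cn/p$;
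\item $R$ is $p$-divisible and is non-zero modulo $p$ at no more than $CK^2p$ points outside $W$. If $Kn\le cp^3$, there are no such points.
\end{enumerate}
In particular, $R\equiv0$ if no plane contains $\eta p^2$ points of $\cS$.
\end{Theorem}

By (a), the condition $Kn\le cp^3$ always holds when $n$ is at most a small constant times $p^{5/2}$. The factor $2$ in \eqref{eq_main} allows for Veronese multisets that cover half of a quadric cone twice. For two-weight codes we obtain a complete classification.

\begin{Theorem}\label{thm_two_weight}
There is an absolute constant $c>0$ with the following property. Let $0<m\le cp$ be a rational number, and let $\cS$ be a set of $m(p^2+1)$ points of $\PG(3,p)$ meeting every plane in $m(p+1)$ or $m(p+1)-p$ points. Then $m$ is an integer and $\cS$ is a disjoint union of $m$ elliptic quadrics.
\end{Theorem}

In Section~\ref{sec_general} we show that a small $p$-divisible function has many points on a line or on a surface. Section~\ref{sec_surfaces} determines which surfaces can occur for a set. In Section~\ref{sec_proof} we subtract these surfaces, then subtract lines greedily, and examine what remains. Section~\ref{sec_posneg} proves Theorem~\ref{thm_two_weight} and shows that the bound on $n$ and the term $R$ are both needed.

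We work along an arbitrary sequence of sets with $1\le n=o(p^3)$, so that $p\to\infty$. All estimates are uniform and independent of $v$.

A function $w\colon\PG(v-1,p)\to k$ is \textbf{$D$-null} if $\sum_xw(x)F(x)=0$ for all forms $F$ of degree $D$. In that case $Gw$ is $(D-\deg G)$-null for every form $G$. A $p$-divisible function is $(p-1)$-null: divisibility is the required identity for the $(p-1)$-th powers of rational linear forms, and these span all forms of degree $p-1$.

\begin{Lemma}\label{lem_RM}
\begin{enumerate}[(a)]
\item A $(p-1-d)$-null function on a rational line $L$ is a form of degree $d$. If this function is $G\chi_A$ with $\deg G=d\le p/2$, then $\chi_A$ is constant on the points of $L$ where $G\ne0$.
\item Let a function on $\F_p^2$ be orthogonal to a set of monomials that is closed under division. If $t^az^b$ is in the set, then $t^{p-1-a}z^{p-1-b}$ does not occur in the reduced polynomial of the function.
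\end{enumerate}
\end{Lemma}
\begin{proof}
The first statement of (a), and (b), are the usual dualities for Reed--Solomon and Reed--Muller codes. They follow from power sums over $\F_p$ and a dimension count. If $G\chi_A$ is the form $h$, then $h(h-G)$ has $p+1>2d$ zeros on $L$, so $h=0$ or $h=G$ on $L$.
\end{proof}

Let $h_Y$ denote the Hilbert function of $Y$, and $B_d(Y)$ the common zero set of the forms of degree $d$ vanishing on $Y$. Every subvariety $X$ of $B_d(Y)$ satisfies $h_X(d)\le h_Y(d)$. We use without comment that a variety of pure dimension $j\le2$ and degree $s$ is the zero set of forms of degree $s$ and has $O(sp^j)$ rational points.

\begin{Lemma}\label{lem_count}
\begin{enumerate}[(a)]
\item A reduced surface $X$ of degree $s$ has $h_X(d)\ge\min(s,d)d^2/6$. A variety $X$ of dimension at least $3$ has $h_X(d)\ge d^3/6$.
\item Let $X$ be an irreducible surface. Any $m$ points outside $X$ are zeros of a form of degree at most $(6m)^{1/3}$ that does not vanish on $X$. The same holds for $m$ lines not contained in $X$, with degree at most $(6m)^{1/2}$.
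\end{enumerate}
\end{Lemma}
\begin{proof}
Take a general projection to $\bP^3$. Part (a) follows from the Hilbert functions of $\bP^3$ and its hypersurfaces. In (b), no projected point or line lies in the image of $X$. Counting coefficients gives a non-zero form of the stated degree through them, and one of least degree is not divisible by the equation of that image.
\end{proof}

\section{General results on null functions}\label{sec_general}

We first show that surfaces of large degree have few rational points for their degree.

\begin{Lemma}\label{lem_large_degree}
There is a constant $s_0$ such that an irreducible surface $X$ of degree $s$, with $s_0<s=o(p)$, has fewer than $\eta sp^2$ rational points.
\end{Lemma}
\begin{proof}
Fix an integer $t<s$ and pass to an affine chart, losing $O(sp)$ points. Three general linear functions $u=(u_1,u_2,u_3)$ map $X$ finitely and birationally onto a surface $F(u)=0$ of degree $s$. The map is an isomorphism where $\partial F/\partial u_3\ne0$. Let $D_1,D_2$ be the derivations of $k(X)$ with respect to $u_1,u_2$, and let $J_i$ be the $k(X)$-span of the vectors $(D^\beta u^\alpha)_{|\alpha|\le t}$ with $|\beta|\le i$.

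A non-zero polynomial of degree at most $t$ in $u$ vanishes at a smooth point of $X$ to order at most $st<p$. Hence $J_{st}$ is the whole space. Since $J_{i+1}=J_i+D_1J_i+D_2J_i$, the $J_i$ increase strictly until they fill it. The first index $\mu$ at which they do satisfies
\[
\mu<\binom{t+3}{3}\le\binom{\mu+2}{2}.
\]
By Cramer's rule there are polynomials $c_\alpha$ of degree $O_t(s)$ forming a vector orthogonal to $J_{\mu-1}$ but not to $J_\mu$. Put $\Psi(x;y)=\sum c_\alpha(x)u(y)^\alpha$. Away from the zeros of a polynomial of degree $O_t(s)$, this function vanishes to order exactly $\mu$ along the diagonal of $X\times X$. We have excluded $O_t(s^2p)=o(sp^2)$ rational points.

At any other rational point $a$ we have $x^p=a$ up to terms of order $p$. So $f(x)=\Psi(x;x^p)$ has order exactly $\mu$ at $a$. If such a point exists, $f$ is therefore non-zero on $X$, and its divisor has degree at most $s(t+o(1))p$. On an irreducible affine curve of degree $e$, the multiplicities of the rational points sum to at most $ep$: intersect with the $p$ rational level sets of a non-constant coordinate. Hence $X$ has at most $(t/\mu+o(1))sp^2$ rational points. As $t/\mu=O(t^{-1/2})$, a large constant $s_0=t$ will do.
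\end{proof}

The next statement is known, cf.\ \cite{CP}.

\begin{Lemma}\label{lem_interpolation}
Let $F_1,\dots,F_N$ be polynomials of degrees $d_i$ in $N$ variables, and let $\cO_b$ denote the local ring of their zero scheme at $b$. If $a$ is an isolated zero, every element of $\cO_a$ is represented by a polynomial of degree at most $\sum(d_i-1)$ that is zero in $\cO_b$ for all $b\ne a$.
\end{Lemma}
\begin{proof}
Write $F_i(x)-F_i(y)=\sum_jA_{ij}(x,y)(x_j-y_j)$ with $\deg A_{ij}<d_i$, and put $\Delta=\det(A_{ij})$. By Scheja and Storch \cite{SS}, the map $\lambda\mapsto(\mathrm{id}\otimes\lambda)\Delta$ is a bijection from $\operatorname{Hom}_k(\cO_a,k)$ to $\cO_a$. The polynomial $(\mathrm{id}\otimes\lambda)\Delta$ has the stated degree. In $\cO_b\otimes\cO_a$, Cramer's rule gives $(x_j-y_j)\Delta=0$ for all $j$, and some $x_j-y_j$ is a unit if $b\ne a$.
\end{proof}

\begin{Corollary}\label{cor_hilbert}
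Let $Y\subset\bP^N$ be a scheme of pure dimension $1$. Suppose that a family of forms of degree $r$ vanishes on $Y$, and that each component of $Y$ is a component of their zero set. Then $h_Y(j)\ge(j-Nr)\deg Y$ for all $j$, and $\chi(\cO_Y)\ge-Nr\deg Y$.
\end{Corollary}
\begin{proof}
Let $H$ be a general hyperplane. Apply Lemma~\ref{lem_interpolation} in $H$ to $N-1$ general combinations of the forms. It gives $h_{Y\cap H}(i)=\deg Y$ for $i\ge Nr$. Now sum the inequalities $h_Y(i)-h_Y(i-1)\ge h_{Y\cap H}(i)$. The last claim follows by taking $j$ large.
\end{proof}

From now on $N=30$.

\begin{Proposition}\label{prop_key}
Let $w\ne0$ be a $D$-null function on $\PG(N,p)$, where $D\ge0.95p$, and let its support $Z$ have size $o(p^3)$. Then some line contains at least $p/2$ points of $Z$, or some irreducible surface of degree $s=o(p)$ contains more than $3\eta sp^2$ points of $Z$.
\end{Proposition}
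\begin{proof}
Assume that there is no such surface, and put $d=\lfloor p/(50N)\rfloor$. We prove three claims.
\begin{enumerate}[(1)]
\item After multiplying $w$ by a form of degree $o(p)$, we may assume that $B_d(Z)$ has dimension at most $1$ at every point of $Z$.
\item Then $Z$ lies on a reduced curve $Y$, defined over $\F_p$, that is a union of components of $B_d(Z)$ and satisfies $|Z|\ge0.87p\deg Y$.
\item A component of $Y$ of degree $e\ge2$ has at most $0.6pe$ rational points.
\end{enumerate}
By (2) and (3), some component is a line with at least $0.87p$ points of $Z$.

For (1), Lemma~\ref{lem_count}(a) shows that $\dim B_d(Z)\le2$ and that the union $X$ of its two-dimensional components has degree $o(p)$. If some point of $Z$ is outside $X$, multiply $w$ by a form of degree $\deg X$ that vanishes on $X$ but not at that point. Otherwise take a minimal set of components covering $Z$. Multiplying in the same way, we may assume that $Z$ lies on one of them, say $X_1$ of degree $s$. Now $|Z|\le3\eta sp^2<sd^2/6\le h_{X_1}(d)$. So some form of degree $d$ vanishes on $Z$ but not on $X_1$, and $B_d(Z)$ is a proper subset of $X_1$.

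For (2), put $j=\lfloor0.46p\rfloor$. Suppose that $x\in Z$ is isolated in $B_j(Z)$. Then it is an isolated zero of $N-1$ general forms of degree $d$ and one of degree $j$, all vanishing on $Z$. Lemma~\ref{lem_interpolation} gives a form of degree at most $Nd+j<D$ vanishing on $Z\setminus\{x\}$ but not at $x$, contrary to $w$ being null. Hence $Z$ lies on the union $Y$ of the irreducible curves in $B_j(Z)\subseteq B_d(Z)$ that meet $Z$.

Take a linear form $\ell$ without rational zeros. The forms of degree $j$ are totally isotropic for the non-degenerate bilinear form $\sum w\ell^{D-2j}fg$ on $k^Z$. By Corollary~\ref{cor_hilbert},
\[
|Z|\ge2h_Z(j)\ge2h_Y(j)\ge2(j-Nd)\deg Y\ge0.87p\deg Y.
\]

For (3), let $\Gamma$ be the component. Suppose first that it differs from its Frobenius conjugate $\Gamma'\subset Y$. Its rational points then lie in $\Gamma\cap\Gamma'$, which has at most $2-\chi(\cO_{\Gamma\cup\Gamma'})\le2+pe/25$ points. So let $\Gamma$ be defined over $\F_p$, with geometric genus $g$. By Corollary~\ref{cor_hilbert}, $g$ plus the number of singular points is at most $1+pe/50$.

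We count rational places as in \cite{SV}. Choose affine coordinates $x,y$ with $x$ separating and $1,x,y$ linearly independent on $\Gamma$. On the normalization, $(x^p-x)\,dy-(y^p-y)\,dx$ is a section of $\omega(p+2)$ with a zero of order at least $2$ at every rational place. If it is non-zero, there are at most $g-1+(p+2)e/2$ such places. If it is zero, differentiation gives $d^2y/dx^2=0$. Then $dy/dx$ and $y-x\,dy/dx$ are $p$-th powers of degree at most $2g-2+2e$, and one of them is non-constant. Its $p$-th root shows that there are at most $(p+1)(2g-2+2e)/p$ rational places. Both bounds give (3).
\end{proof}

Given a family of lines, a \textbf{separator} of one of them is a form that vanishes on all the others but not identically on that line.

\begin{Lemma}\label{lem_separator}
Let $\cM$ be a finite family of lines in $\bP^N$ with $\dim B_r(\cM)=1$. Then at least three quarters of the lines have a separator of degree at most $8N^2r$.
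\end{Lemma}
\begin{proof}
Put $j=8Nr$ and consider the ideal generated by the forms of degree $j$ vanishing on $\cM$. Let $Y$ be the scheme defined by its primary components along the lines of $\cM$. The forms of degree $r$ vanishing on $\cM$ vanish on $Y$, so Corollary~\ref{cor_hilbert} gives
\[
7Nr\deg Y\le h_Y(j)\le(j+1)|\cM|.
\]
Thus $\deg Y\le\frac54|\cM|$, and at least three quarters of the lines have multiplicity one in $Y$. Let $L$ be such a line, with equations $x_2=\dots=x_N=0$. There are forms $F_2,\dots,F_N$ of degree $j$ vanishing on $\cM$ whose differentials are independent at a general point of $L$. Write $F_i=\sum_{l\ge2}A_{il}x_l$. Then $\det(A_{il})$ is non-zero on $L$ and vanishes at all common zeros of the $F_i$ outside $L$.
\end{proof}

\section{Surfaces containing many points of a divisible set}\label{sec_surfaces}

We now use that $\chi_\cS$ takes only the values $0$ and $1$.

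\begin{Proposition}\label{prop_surfaces}
Let $\cS$ be a $p$-divisible set of $o(p^3)$ points. Let $X$ be an irreducible surface of bounded degree $s\ge2$ such that $A=\cS\cap X$ has at least $\eta p^2$ points. Then $X$ is of one of the following types.
\begin{enumerate}[(I)]
\item We have $s\le4$, and $2\chi_A$ agrees at all but $o(p^2)$ points with a function $E_X$ that is supported on $X$ and satisfies $|E_X|\le8$. Here $E_X$ is twice an elliptic quadric, once or twice a Veronese multiset, or a sum $\sum a_L\chi_L$ with $\sum|a_L|=O(p)$.
\item There is a curve $Y$ of bounded degree such that each point of $X\setminus Y$ is on exactly one line of $X$. After changing $o(p^2)$ values, $\chi_A$ is constant on $L\setminus Y$ for every rational line $L\subset X$.
\end{enumerate}
\end{Proposition}

The proof fills this section. The surface $X$ is defined over $\F_p$, since otherwise it has $O(p)$ rational points. By the Lang--Weil estimate it has $p^2+O(p^{3/2})$ of them.

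We first pass to $\bP^3$. With probability $1-O(1/p)$, a random rational projection is defined on all of $X$ and birational onto its image. It sends a given point outside $X$ into that image with probability $O(1/p)$. Fix such a projection that sends only $o(p^2)$ points of $\cS\setminus X$ into the image. By the two parts of Lemma~\ref{lem_count}, some form $G$ of degree $d=o(p)$ vanishes at the images of all points of $\cS\setminus X$ but not on the image of $X$.

The projection preserves the degree and the normalization of $X$, and is an isomorphism outside a curve of bounded degree. Lines of the image not in that curve lift to lines. So (I) and (II) lift, and we may assume that
\[
X\subset\bP^3\text{ has a rational equation }F=0,\qquad G|_X\ne0,\qquad G\chi_A\text{ is }(p-1-d)\text{-null}.
\]
We may multiply $G$ by further forms of bounded degree that are non-zero on $X$. Note that $G$ has $o(p^2)$ rational zeros on $X$.

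We need three classical facts about irreducible complex surfaces in $\bP^3$. A surface whose second fundamental form is everywhere degenerate is ruled. A ruled surface other than a plane or a smooth quadric has exactly one line through a general point, see \cite{GK}. Finally, the Kronecker--Castelnuovo theorem \cite{Cas,MP} says that a surface with a two-dimensional family of reducible plane sections is ruled or is a projection of the Veronese surface. For bounded degree these facts carry over to large characteristic, by constructibility and the Lefschetz principle. Hence one of the following holds.
\begin{enumerate}[(i)]
\item $X$ is a cone.
\item $X$ is ruled, $s\ge3$, and each point is on $O(1)$ lines of $X$. Outside a curve $Y$ of bounded degree, each point is on exactly one.
\item $X$ is a birational image of $\bP^2$ under quadratic forms without a common zero.
\item $X$ is a smooth quadric.
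\item Outside a curve of bounded degree, $X$ is smooth, its second fundamental form is non-degenerate, and the tangent plane section $\Gamma_x=X\cap T_xX$ is reduced and irreducible.
\end{enumerate}

\begin{Lemma}
Proposition~\ref{prop_surfaces} holds in cases (ii) and (iii), and in case (i) if $s\ge3$.
\end{Lemma}
\begin{proof}
In case (i), the base is a plane curve of degree $s$ with $p+O(\sqrt p)$ rational points. By Riemann--Roch, each smooth one is separated from all the others by a form of degree $p/s+O(\sqrt p)$. Viewed on $\bP^3$, this form vanishes on the corresponding line only at the vertex. Multiply $G\chi_A$ by it and apply Lemma~\ref{lem_RM}(a). As $s\ge3$, we obtain (II).

In case (ii), let $G$ vanish on $Y$. Each rational line of $X$ not in $Y$ has $p-O(1)$ rational points on no other line of $X$, so the number of these lines is $m\le p+O(\sqrt p)$. Choose $g=d+\lceil p^{2/3}\rceil$ disjoint triples of them and a quadric through each triple. The product $P$ of these quadrics is non-zero on $X$. Let $L$ be one of the $m$ lines on which $PG\ne0$; this excludes $o(p)$ lines.

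Multiply $P$ by one plane through each of the other $m-3g-1$ lines. The total degree is $m-g-1\le p-1-d$. For the $O(1)$ lines meeting $L$, fix a plane not containing $L$. For a line skew to $L$, the plane can restrict to any linear form on $L$. So Lemma~\ref{lem_RM}(a) applies on $L$, with $G$ replaced by a form of degree $d+2g+O(1)=o(p)$ that is non-zero on $L$. This gives (II).

In case (iii), the normalization of $X$ is a form of $\bP^2$ over a finite field, hence $\bP^2$ itself. So the quadratic forms can be chosen rational. Multiply $G$ by a non-zero partial derivative of $F$, which lies in the conductor of the homogeneous coordinate ring. The pull-back $w$ of $G\chi_A$ to $\PG(2,p)$ is then $2(p-1-d)$-null. Multiply it by an equation of the line at infinity. By Lemma~\ref{lem_RM}(b), $w$ is a polynomial of degree at most $2d$ on $\F_p^2$. The polynomial $w(w-G)$ has degree less than $p$ and vanishes on $\F_p^2$. Since $A$ is large, $w=G$. Thus (I) holds with twice a Veronese multiset, whose multiplicities are at most $4$.
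\end{proof}

\begin{Lemma}
Proposition~\ref{prop_surfaces} holds for a quadric cone.
\end{Lemma}
\begin{proof}
Parametrize $X$ by $(1,t,t^2,z)$, assume $x_0\mid G$, and give $t,z$ the weights $1,2$. Forms of degree $j$ restrict to all polynomials of weight at most $2j$. By Lemma~\ref{lem_RM}(b), $y=G\cdot(2\chi_A-1)$ is a polynomial of weight at most $p+2d$ on $\F_p^2$. Let $\gamma\le d$ be the degree of $G$ in $z$, and $g(t)$ its leading coefficient. Call $t\in\F_p$ good if $g(t)\ne0$. Put $\kappa=(p-1)/2$, and let a prime denote $\partial/\partial z$.

Fix a good $t$. Then $y^2-G^2=a\cdot(z^p-z)$ for some $a\in k[z]$ of degree at most $2d$. If $a=0$, then $y=\pm G$. Otherwise $\deg y\ge p/2$. Dividing by $a$ and differentiating gives
\[
y(2y'a-ya')=G(2G'a-Ga')-a^2.
\]
The right side has degree at most $4d$, so both sides vanish. Hence $G^2/a-z$ has derivative zero and degree less than $p$, and equals a constant $-f$. It follows that $y^2(z-f)=G^2(z^p-f)$. The order at $f$ is odd on the left, so $f\in\F_p$ and $y=\pm G(z-f)^\kappa$.

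Now let $t$ vary. For $j\ge\kappa+\gamma-1$, the coefficient of $z^j$ in $y$ has degree $O(d)$ in $t$. It is therefore zero for $j>\kappa+\gamma$, and equals $\varepsilon g$ for $j=\kappa+\gamma$, with a constant $\varepsilon\in\{0,\pm1\}$. If $\varepsilon=0$, then (II) holds. Otherwise the next coefficient shows that $f=u_1(t)/u_0(t)$ for all good $t$, where $u_0,u_1$ are coprime polynomials of degree $O(d)$. Put
\[
\lambda=u_0z-u_1,\qquad \cD\varphi=\lambda(G\varphi'-G'\varphi)-\kappa u_0G\varphi.
\]
The polynomial $\cD y$ has weight at most $p+O(d)$ and vanishes for every good $t$. So its degree in $z$ is $O(d)$. The operator $\cD$ kills $y^*=\varepsilon G(z-u_1/u_0)^\kappa$, and sends a polynomial of $z$-degree $j<\kappa+\gamma$ to one of $z$-degree $j+\gamma$. Hence $y-y^*$ has $z$-degree less than some $i=O(d)$.

The $i$-th derivative of $y$ is thus non-zero and, by Gauss's lemma, divisible by $\lambda^{\kappa-i}$. Comparing weights, $\lambda$ has weight $2$. So $f\in\F_p[t]$ has degree at most $2$. Let $\nu\in\F_p$ have quadratic character $\varepsilon$, and homogenize $f$ to degree $2$. Then (I) holds with the Veronese multiset of $(x_0^2,\,x_0x_1,\,x_1^2,\,f(x_0,x_1)+\nu x_2^2)$.
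\end{proof}

In cases (iv) and (v) we use an auxiliary curve. Write $F_i=\partial F/\partial x_i$, and let
\[
T:\quad F=0,\quad \tau:=\sum_{i=0}^3x_i^pF_i=0 .
\]
At smooth points of $X$, this is the locus where $x^p\in T_xX$. Put $x_0=1$ and assume $F_3\ne0$. Let $U\subset X$ be the complement of a curve of bounded degree, contained in this chart, on which $F_3$ has no zero and the second fundamental form is non-degenerate. In case (v), let all the listed properties hold on $U$. We let $G$ vanish outside $U$.

Near a rational point $a\in U$, write $X$ as $x_3=\varphi(x_1,x_2)$ and put $\xi=(x_1-a_1,x_2-a_2)$. Since $x^p=a$ up to order $p$,
\[
\tau/F_3=\tfrac12\sum_{i,j}\varphi_{ij}(a)\xi_i\xi_j+\text{higher terms}.
\]
So $T$ is a complete intersection curve with an ordinary node at $a$, and the two branches are tangent to the two asymptotic directions. The dualizing sheaf of $T$ is $\cO_T(p+2s-5)$. In our chart it is generated by $\omega=dx_1\,dx_2\,dx_3/(dF\,d\tau)$. On the two branches, $\omega$ has residues $\pm1/\theta$, where
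\[
\theta^2=F_3^4\,(\varphi_{12}^2-\varphi_{11}\varphi_{22}).
\]

This equation defines an \'etale double cover $U'\to U$, whose points $(x,\theta)$ correspond to the asymptotic directions at $x$. Let $T'\subset U'$ be the preimage of $T$. By a \emph{node} we now mean a point $(x,\theta)$ with $x$ rational. Its \emph{positive} branch is the one on which $\omega$ has residue $1/\theta$. We fix the correspondence so that this branch is tangent to the direction labelled by $\theta$. The other branch is \emph{negative}.

Let $\cC$ be the set of smooth projective models of the components of $T'$ that pass through a node. For $C\in\cC$, let $\deg C$ be the degree of the pull-back of $\cO(1)$. Then
\begin{equation}\label{eq_degrees}
\sum_{C\in\cC}\deg C\le2s(p+s-1).
\end{equation}
At a given node, $C_+$ and $C_-$ denote the curves carrying the positive and the negative branch.

\begin{Lemma}\label{lem_level}
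There is a function $\ell\colon\cC\to\mathbb Z$ such that $\ell(C_-)-\ell(C_+)=\chi_A(x)$ at all but $o(p^2)$ nodes $(x,\theta)$.
\end{Lemma}
\begin{proof}
Let $\widehat T$ arise from $T$ by separating the two branches at every rational point of $U$, and put $j_0=d+2s-4$. The sequence
\[
H^0(\widehat T,\cO(j_0))\longrightarrow\bigoplus_xk\longrightarrow H^1(T,\cO(j_0))=H^0(T,\cO(p-1-d))^*
\]
is exact, where the first map records the jumps between the branches. All sections of $\cO_T(p-1-d)$ are forms, as $T$ is a complete intersection. So jumps $c_x$, taken as the positive value minus the negative one, are realized by a section exactly when $\sum c_xP(x)/\theta=0$ for all forms $P$ of degree $p-1-d$. This holds for $c_x=\theta G(x)\chi_A(x)$. Let $\sigma$ be a section with these jumps.

Discard the nodes with $G(x)=0$ and the curves on which $G$ vanishes. On each remaining $C$, the function $\psi=\sigma/(\theta G)$ has degree $O(d)\deg C$. At each remaining node,
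\[
\psi_+-\psi_-=\chi_A(x).
\]

Let $m\to\infty$ so slowly that $m^2d=o(p)$, and put $e=\lceil13sp/m\rceil$. Consider polynomials $\Phi(x,z)=\sum_{i\le m}a_i(x_1,x_2)z^i$ with $\deg a_i\le e$. On $C$, the poles of all functions $\Phi(x,\psi+j)$, $j\in\mathbb Z$, are bounded by one divisor, of degree at most $(e+O(md))\deg C\le2e\deg C$. Asking that $\Phi(x,\psi)=0$ on every $C$ imposes at most $3e\sum\deg C<me^2/2$ linear conditions, by \eqref{eq_degrees}. So there is a solution $\Phi\ne0$.

Discard also the curves on which all $a_i$ vanish, and their $O(ep)=o(p^2)$ nodes. For any other $C$, let $\ell(C)$ be the least $j\ge1$ such that $\Phi(x,\psi+j)$ is not identically zero on $C$. It exists because $m<p$. Finally, discard the nodes at which $\Phi(x,\psi+\ell(C))$ vanishes on one of the two branches. There are at most $2e\sum\deg C=o(p^2)$ of them. On discarded curves put $\ell=0$.

At a node that is left, consider the first $j\ge0$ with $\Phi(x,\psi_-+j)\ne0$. The negative branch shows that it is $\ell(C_-)$. The positive branch, together with $\Phi(x,\psi_-)=0$, shows that it is $\ell(C_+)+\chi_A(x)$.
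\end{proof}

\begin{Corollary}
Proposition~\ref{prop_surfaces} holds for a smooth quadric.
\end{Corollary}
\begin{proof}
Here $X\cong\bP^1\times\bP^1$, and $U'$ has one sheet for each ruling. We use one sheet.

If $X$ is elliptic, Frobenius acts as $(a,b)\mapsto(b^p,a^p)$ in suitable coordinates. So $T$ consists of the two irreducible curves $a=b^p$ and $b=a^p$, each tangent to one ruling. The curves $C_+$ and $C_-$ are thus the same at all nodes. By Lemma~\ref{lem_level}, $\chi_A$ is constant, hence equal to $1$, at all but $o(p^2)$ rational points of $X$.

If $X$ is hyperbolic, $T$ consists of its $2(p+1)$ rational lines. So at all but $o(p^2)$ points, $\chi_A(a,b)$ is a function of $a$ minus a function of $b$. By averaging, there are $a_0,b_0$ such that
\[
\chi_A(a,b)=\chi_A(a,b_0)+\chi_A(a_0,b)-\chi_A(a_0,b_0)
\]
at all but $o(p^2)$ points. The right side is a combination of the lines of $X$ with coefficients $0,\pm1$.
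\end{proof}

The next lemma completes the proof of Proposition~\ref{prop_surfaces}. The idea is that each curve carries about as many positive as negative branches, whereas $\ell$ drops at the nodes over $A$ and almost never rises.

\begin{Lemma}
Case (v) does not occur.
\end{Lemma}
\begin{proof}
Let $n_\pm(C)$ be the number of positive, respectively negative, branches of nodes on $C$. We claim that
\begin{enumerate}[(1)]
\item every component of $T$ meeting $U$ has degree at least $p/(s-1)$, so that $|\cC|=O(1)$;
\item $n_\pm(C)=p\deg C/s+o(p^2)$ for all $C\in\cC$.
\end{enumerate}

For (1), let $T_1$ be such a component, of degree $e$, and $T_1^{(p)}$ its Frobenius image. The form $B(x,y)=\sum y_iF_i(x)$ satisfies $B(x,x^p)=0$ on $T_1$. So for general $a\in T_1$, the form $B(x,a^p)$ vanishes on $T_1$ to order at least $p$ at $a$. If $(s-1)e<p$, it follows that $B=0$ on $T_1\times T_1^{(p)}$. Then $T_1^{(p)}\subseteq\Gamma_x$, and hence $T_1^{(p)}=\Gamma_x$, for all $x\in T_1\cap U$. As $\Gamma_x$ spans $T_xX$, the tangent plane is constant along $T_1$. This contradicts the non-degeneracy of the second fundamental form.

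For (2), fix $t>s$ and put $\mu=st-s^2$. For $(x,\theta)\in U'$, the curve $\Gamma_x$ has an ordinary double point at $x$. Call its branch in the direction $\theta$ positive. By Riemann--Roch on this integral plane curve, any subscheme of length $\mu+1$ imposes independent conditions on forms of degree $t$. So the forms vanishing to order $\mu$ along the positive branch have no common zero on $\Gamma_x\setminus\{x\}$. They make up a vector bundle on $U'$. Outside a curve of degree $O_t(1)$, this bundle has a basis whose coefficients are functions of degree $O_t(1)$.

By (1), a general point of $C$ is outside that curve. It also satisfies $x^p\in\Gamma_x\setminus\{x\}$. Hence, for some basis element $\Psi(x,\theta;y)$, the function $\Psi(x,\theta;x^p)$ is non-zero on $C$. Its degree is at most $(tp+O_t(1))\deg C$.

Let $x(u)$ parametrize the positive branch of a node outside the excluded curve. Then $x(u)^p-x(u)=-ux'(0)+O(u^2)$ points in the direction $\theta$. So, in the formal family of curves $\Gamma_{x(u)}$, the point $x(u)^p$ lies on the positive branch, at a parameter of order $u$. Therefore $\Psi(x,\theta;x^p)$ vanishes to order at least $\mu$ at $u=0$. This gives
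\[
n_+(C)\le\frac{tp+O_t(1)}{st-s^2}\deg C+O_t(p).
\]
As $t$ is arbitrary, $n_+(C)\le p\deg C/s+o(p^2)$. On the other hand, $\sum n_+(C)=(2+o(1))p^2$ is the number of nodes. By \eqref{eq_degrees} and (1), each of these inequalities is tight up to $o(p^2)$. The same argument applies to $n_-$.

Replace $\ell$ by a function $\ell'\colon\cC\to\{1,\dots,|\cC|\}$ that orders the curves in the same way, with the same ties. By Lemma~\ref{lem_level}, (1) and (2),
\[
2|A|-o(p^2)\le\sum_{\text{nodes}}\bigl(\ell'(C_-)-\ell'(C_+)\bigr)=\sum_{C\in\cC}\ell'(C)\bigl(n_-(C)-n_+(C)\bigr)=o(p^2).
\]
This contradicts $|A|\ge\eta p^2$.
\end{proof}

\section{Proof of the structure theorem}\label{sec_proof}

For an integer $a$, let $\|a\|$ be its distance to $p\mathbb Z$. For a function $M$, put $\|M\|_Y=\sum_{x\in Y}\|M(x)\|$, and omit $Y$ when it is the whole space. We construct \eqref{eq_main} in two steps.

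First, let $\cX$ be the set of irreducible surfaces of degree at most $4$ containing at least $\eta p^2$ points of $\cS$. Two of them share $O(p)$ rational points, so any $i=o(p)$ of them cover at least $i\eta p^2/2$ points of $\cS$. Hence $K\le|\cX|\le2n/(\eta p^2)=o(p)$. Fix one error term in Proposition~\ref{prop_surfaces} that is valid for all surfaces of degree at most $\max(s_0,4)$, and put
\[
R_0=2\chi_\cS-\sum_{X\in\cX\text{ of type (I)}}E_X .
\]
Then $\|R_0\|=O(n)$.

Second, as long as there are a rational line $L$ and an integer $a\ne0$ such that subtracting $a\chi_L$ lowers the norm by at least $|a|p/3$, we subtract it. Let $R$ be the final function, $a_L$ the total multiple of $\chi_L$ subtracted, and $\Lambda$ the sum of all the $|a|$. Then
\[
\sum|a_L|\le\Lambda\le3\|R_0\|/p=O(n/p)=o(p^2).
\]
After adding the lines that occur in the $E_X$, this gives \eqref{eq_main} with (a) and (b), and $R$ is $p$-divisible. It remains to bound the support of $R$.

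If $Y$ is a zero set of forms of degree $s$, then
\begin{equation}\label{eq_monotone}
\|R\|_Y\le\|R_0\|_Y+s\Lambda .
\end{equation}
Indeed, a step with $L\subset Y$ lowers the norm on $Y$, and any other line meets $Y$ in at most $s$ points.

\begin{Lemma}
We may assume that $v-1=N=30$.
\end{Lemma}
\begin{proof}
Let $\Sigma$ consist of $\cS$, the rational points of the members of $\cX$, and those of the lines used. Then $|\Sigma|=O(n)$, so $|\Sigma|\le p^3$. A random linear map $\F_p^v\to\F_p^{31}$ is injective on the span of every seven points of $\Sigma$, except with probability at most $p^{21}p^7p^{-31}$. Fix such a map.

In the target, consider a line with at least $p/3$ points of the image of $\Sigma$, or an irreducible surface of degree at most $4$ with at least $\eta p^2$ such points. Its span has projective dimension at most $5$ and is spanned by these points. So this span is the isomorphic image of a subspace of the source, and no point of $\Sigma$ outside that subspace maps into it. Consequently the projected set has the same $\cX$, $W$ and $E_X$. The same subtractions are allowed, and no further one is possible.
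\end{proof}

\begin{Lemma}\label{lem_small_on_surfaces}
If $X\not\subset W$ is an irreducible surface of degree $s=o(p)$, then $\|R\|_X\le3\eta sp^2$.
\end{Lemma}
\begin{proof}
Each $E_{X'}$ with $X'\ne X$ has norm $O(sp)$ on $X$, so together they have norm $o(sp^2)$. By \eqref{eq_monotone}, the claim follows if $|\cS\cap X|<\eta sp^2$, and also if $X$ is a member of $\cX$ of type (I). In every other case, Lemma~\ref{lem_large_degree} gives $s\le s_0$, and $X$ is of type (II).

Let $Y$ be the curve in (II). By \eqref{eq_monotone}, $\|R\|_Y=o(p^2)$. The rational points of $X\setminus Y$ are partitioned by rational lines $L$, each meeting $Y$ in $O(1)$ points. Subtracted lines that are not contained in $X$ contribute $O(\Lambda)$ on $X$. Hence there are integers $|c_L|\le p/2$ such that the errors $e_L=\|R-c_L\|_{L\setminus Y}$ sum to $o(p^2)$.

Subtracting $c_L\chi_L$ would lower $\|R\|$ by at least $|c_L|(p-O(1))-2e_L$. Since the process has stopped, $|c_L|p\le4e_L$. Thus $\|R\|_X=o(p^2)$.
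\end{proof}

Let $Z$ be the set of points outside $W$ at which $R\not\equiv0$, and assume that $Z\ne\emptyset$. We have $|Z|=O(n)$. Let $G_W$ be a product of $K$ general linear forms, one through each plane of $W$. Then $G_WR$ is $(p-1-K)$-null and has support $Z$.

Choose lines one at a time, each with at least $p/2$ points of $Z$ on no earlier line, until this is no longer possible. Let $\cL$ be the resulting family and $m=|\cL|=o(p^2)$. Then
\begin{equation}\label{eq_closure}
\text{every form $G$ of degree at most $p/25$ that vanishes on $\cL$ vanishes on $Z$.}
\end{equation}
Otherwise Proposition~\ref{prop_key} would apply to $GG_WR$, whose support has no rich line by construction and no rich surface by Lemma~\ref{lem_small_on_surfaces}. In particular, $m\ge1$.

\begin{Lemma}\label{lem_values}
Suppose that $L\in\cL$ has a separator $G$ in $\cL$ of degree at most $\rho$, where $\max(K,1)\le\rho\le p/30$. Let $L^*$ be the set of rational points of $L$ where $G\ne0$. Then $\|R+a\|_{L^*}\ge p^2/(40\rho)$ for every integer $a$.
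\end{Lemma}
\begin{proof}
Apply \eqref{eq_closure} to $G$ times any linear form vanishing on $L$. It shows that $GG_WR$ is supported on $L$. By Lemma~\ref{lem_RM}(a), at the points of $L$ where $GG_W\ne0$, the function $R$ agrees modulo $p$ with a rational function of degree at most $2\rho$. There are at least $p+1-2\rho$ such points.

If this function were a constant, it would be non-zero because $L$ has $p/2$ points in $Z$. Subtracting it would be an allowed step. So the function is non-constant and takes each value at most $2\rho$ times. Hence $\|R+a\|<p/(20\rho)$ at no more than $p/5+2\rho$ of these points, and at least $p/2$ points remain.
\end{proof}

Note that the sets $L^*$ belonging to different lines are disjoint.

\begin{proof}[Proof of Theorem~\ref{thm_main}(c)]
Let $r$ be the largest integer with $\dim B_r(\cL)\ge2$, and put $r_0=100\max(\sqrt m,K)$. We prove in turn that
\begin{enumerate}[(1)]
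\item $r\le r_0$;
\item $m\le K^2$ and $p^3=O(Kn)$;
\item $|Z|=O(mp)$.
\end{enumerate}
As we assumed $Z\ne\emptyset$, claims (2) and (3) give both parts of (c).

For (1), suppose that $r>r_0$, and let $X$ be a component of $B_r(\cL)$ of dimension at least $2$. Since $h_X(r)\le m(r+1)$, Lemma~\ref{lem_count}(a) shows that $X$ is a surface of degree $s\le7m/r\le\sqrt m=o(p)$. Let $\cM$ be the set of lines of $\cL$ in $X$. By Lemma~\ref{lem_count}(b), some form $P$ of degree $e\le r/40$ vanishes on $\cL\setminus\cM$ but not on $X$. Multiplying by $P$, we see that $X\subset B_{r-e}(\cM)$. Therefore
\[
|\cM|(r-e+1)\ge s(r-e)^2/6,\qquad\text{and so}\qquad|\cM|\ge sr/7.
\]
In particular $X\not\subset W$. Lemma~\ref{lem_small_on_surfaces} gives $|\cM|p/2\le3\eta sp^2$, whence $r\le42\eta p$.

Now $\dim B_{r+1}(\cM)=1$, so Lemma~\ref{lem_separator} applies to $\cM$. The form $P$ vanishes on at most $se<|\cM|/4$ lines of $X$. Multiplying by $P$, we find that at least half of the lines of $\cM$ have a separator in $\cL$ of degree at most $\rho=10^4r$. Here $K\le\rho\le p/30$. By Lemma~\ref{lem_values},
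\[
\|R\|_X\ge\frac{sr}{14}\cdot\frac{p^2}{40\rho}>3\eta sp^2,
\]
contrary to Lemma~\ref{lem_small_on_surfaces}.

For (2), claim (1) and Lemma~\ref{lem_separator} give at least $3m/4$ lines of $\cL$ with separators of degree at most $\rho=8N^2(r_0+1)=o(p)$. On such a line $L$,
\begin{equation}\label{eq_on_line}
R+a_L=2\chi_\cS-\sum_XE_X-\sum_{L_0\ne L}a_{L_0}\chi_{L_0}.
\end{equation}
We sum the norms over the sets $L^*$. The first term contributes $O(mp)$. For each $X\in\cX$, some form of degree at most $\rho$ vanishes on $\cL$ but not on $X$, so $E_X$ contributes $O(\rho p)$. A line $L_0$ meets at most $\rho+1$ of the sets $L^*$ with $L\ne L_0$, since otherwise the separator of one of these lines would vanish on all of $L_0$. So the last term contributes $O(\rho\Lambda)$. By Lemma~\ref{lem_values},
\[
mp^2/\rho=O(mp+\rho n/p).
\]
As $\rho=o(p)$ and $n=o(p^3)$, this gives $m=o(\rho^2)$. Hence $m\le K^2$ and $\rho=O(K)$.

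On a single set $L^*$, the right side of \eqref{eq_on_line} has norm $O(p+p|\cX|+\Lambda)=O(p+n/p)$. Comparing again with Lemma~\ref{lem_values} gives $p^3=O(Kn)$.

For (3) we argue in the spirit of \cite{NW}. Take an affine chart containing at least $|Z|/31$ points of $Z$, and consider their standard monomials for a degree order. There are as many of these as points, they are closed under division, and their exponents are less than $p$. Divide all exponents by $50N$ and round down. This gives standard monomials of degree at most $d=\lfloor p/25\rfloor$, and the map has bounded fibres. So $|Z|=O(h_Z(d))$, and $h_Z(d)\le m(d+1)$ by \eqref{eq_closure}.
\end{proof}

\section{Two-weight codes and limits of the theorem}\label{sec_posneg}

\begin{proof}[Proof of Theorem~\ref{thm_two_weight}]
We may take $m=o(p)$. As $m(p+1)$ and $m(p^2+1)$ are integers, so is $2m$, and $\cS$ is $p$-divisible. Counting over the planes through a line shows that it has at most $2m$ points of $\cS$. So a plane, or a surface of bounded degree ruled by rational lines, contains $o(p^2)$ points of $\cS$. By Proposition~\ref{prop_surfaces} and its proof, on a surface of degree at most $s_0$ with $\eta p^2$ points of $\cS$, the function $\chi_\cS$ agrees with an elliptic quadric or a Veronese multiset $V$ at all but $o(p^2)$ points.

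We exclude $V$. For a plane $H$, write $V(H)=p+1+pu(H)$ and $|\cS\cap H|=m(p+1)-pe(H)$, where $u(H)\in\{0,\pm1\}$ and $e(H)\in\{0,1\}$. Double counting gives
\[
\sum_Hu=p,\qquad\sum_Hu^2=\sum_xV(x)^2-p-1,\qquad\sum_Heu=m(p+1)-V(\cS).
\]
By the first two equations, $u=-1$ on $(\frac12+o(1))p^2$ planes. The third then gives $V(\cS)\le(\frac12+o(1))p^2$, whereas $V(\cS)=(1+o(1))p^2$.

So all these surfaces are elliptic quadrics $Q_i$, and there are $o(p)$ of them. The support of $M=\chi_\cS-\sum\chi_{Q_i}$ has $o(p)$ points on each line. By Lemma~\ref{lem_large_degree} and the first step in the proof of Lemma~\ref{lem_small_on_surfaces}, it has at most $3\eta sp^2$ points on each irreducible surface of degree $s=o(p)$. Proposition~\ref{prop_key} gives $M\equiv0\pmod p$. Since $|M|=o(p)$, we have $M=0$.
\end{proof}

The standard correspondence between two-weight codes and strongly regular graphs \cite{CK}, with $r=m(p-1)$, gives a non-existence result.

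\begin{Corollary}
There is an absolute $c>0$ such that, for $0<r\le cp^2$, a strongly regular Cayley graph on $\F_p^4$ with parameters $(p^4,\,r(p^2+1),\,r^2+3r-p^2,\,r^2+r)$ can exist only if $p-1$ divides $r$.
\end{Corollary}

We turn to the limits of Theorem~\ref{thm_main}.

\begin{Proposition}
For every $C$ and all large $p$, the conclusion of Theorem~\ref{thm_main} fails for some $p$-divisible set of $p^3+p^2+p+1$ points.
\end{Proposition}
\begin{proof}
Embed $\PG(3,p)$ in $\PG(19,p)$ by all cubic monomials. The image is $p$-divisible by the Chevalley--Warning theorem. It lies on a threefold that is cut out by quadrics, contains no line, and contains only surfaces of degree divisible by $9$. So it has at most two points on a line and $O(p)$ points on a surface of degree at most $4$. Hence $K=0$, and the right side of \eqref{eq_main} is non-zero at only $O(p^2)$ points of the set.
\end{proof}

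The remainder $R$ is also necessary. Our example is built from the triangle of Kiss and Somlai \cite{KS}.

\begin{Construction}\label{con_triangles}
For $p\ge5$, let $\Delta=\{(x,y):0\le x,y<p,\ x+y\ge p\}\subset\F_p^2$, and put
\[
\cS=\bigl(\Delta\times\{0,3\}\bigr)\cup\bigl((\F_p^2\setminus\Delta)\times\{1,2\}\bigr)\subset\AG(3,p).
\]
\end{Construction}

\begin{Proposition}
The set in Construction~\ref{con_triangles} is $p$-divisible and has $2p^2$ points. For large $p$ it has no representation \eqref{eq_main} satisfying (a) and (b) with $R\equiv0$.
\end{Proposition}
\begin{proof}
With bars denoting least non-negative residues, $p\chi_\Delta=\bar x+\bar y-\overline{x+y}$. So the lines $x=a$, $y=a$ and $x+y=a$ meet $\Delta$ in $a$, $a$ and $p-1-a$ points, and all other lines meet it in $(p-1)/2$ points. Thus a non-horizontal plane meets $\Delta\times\{z\}$ in $f(z)$ points modulo $p$, with $f$ affine. It meets $\cS$ in $f(0)-f(1)-f(2)+f(3)\equiv0$ points. Horizontal planes contain $0$ or $p(p\pm1)/2$ points. So $\cS$ is $p$-divisible.

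Suppose that $R\equiv0$, and restrict \eqref{eq_main} to the plane $z=0$. The terms contained in this plane have constant line sums modulo $p$. The other terms have total norm $O(p)$ on it. Summing over the lines $x=a$ gives $\sum_a\|2a-b\|=O(p)$ for some $b$. But this sum equals $(p^2-1)/4$.
\end{proof}

We close with two open problems. The first is to describe the possible remainders $R$. Theorem~\ref{thm_cylinder} settles the case of $p^2$ points in $\AG(3,p)$, while Construction~\ref{con_triangles} shows that planar pieces which are not divisible can combine into a divisible set. The second is to extend Theorem~\ref{thm_main} to $p^r$-divisible sets of up to $cp^{r+2}$ points. There, cones over elliptic quadrics and Veronese surfaces are the natural candidates for the non-linear terms.

\end{document}
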